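\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\db}{\bar\partial}
\newcommand{\Lev}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cla}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}
\title{The Levi problem on Kato surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a Kato surface, or a blow-up of one. We solve the Levi problem on $S$: a locally Stein proper open subset is a modification of a Stein space, unless it contains a punctured neighbourhood of an exceptional curve which it omits. In particular, increasing unions of Stein open subsets of $S$ are Stein. The main step is a convexity theorem for domains with arbitrary boundary in an arbitrary complex surface. Examples show that the result fails on elliptic surfaces, Inoue surfaces and diagonal Hopf surfaces.
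\end{abstract}

\maketitle

\section{Introduction}

In a Stein manifold every locally Stein open set is Stein. In a compact manifold this is no longer so, and the Levi problem asks for the exceptions. Compact curves cannot always be avoided, so the natural conclusion to seek is that the set is \emph{$1$-convex}: it has a continuous exhaustion which is strictly plurisubharmonic (psh) off a compact set. A noncompact connected $1$-convex manifold is a modification of a Stein space at finitely many points.

Among compact non-K\"ahler surfaces, the problem has been studied for primary Hopf surfaces by Levenberg and Yamaguchi \cite{LY}, Miebach \cite{Mi}, and Ivashkovych, Miebach and Shevchishin \cite{IMS}. These surfaces are almost homogeneous, and the proofs rely on their holomorphic vector fields.

A \emph{Kato surface} is a minimal compact complex surface with $b_2>0$ containing a global spherical shell \cite{Ka}. According to the recent preprint \cite{Op}, these are all the minimal surfaces of class VII with $b_2>0$. A Kato surface has no K\"ahler metric, no nonconstant meromorphic functions, and in general no vector fields.

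\begin{problem}
Which locally Stein open subsets of a Kato surface are Stein, or $1$-convex?
\end{problem}

There is one evident obstruction. A compact curve is \emph{exceptional} if its intersection matrix is negative definite. We call a connected exceptional curve $E$ a \emph{hole} of an open set $D$ if $E\cap D=\emptyset$ and $D\cup E$ is open. Holomorphic functions on $D$ extend across a hole, so a set with a hole is not holomorphically convex. We show that there is no other obstruction.

\begin{theorem}\label{thm:kato}
Let $S$ be a compact complex surface whose minimal model is a Kato surface. Every locally Stein open set $D\subsetneq S$ without holes is $1$-convex.
\end{theorem}

\begin{cor}\label{cor:union}
An open subset of $S$ is Stein if and only if it is locally Stein, has no holes, and contains no compact curve. Every increasing union of Stein open subsets of $S$ is Stein.
\end{cor}

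We deduce this from a theorem which holds in any complex surface, that is, in any complex manifold of dimension two. No regularity of the boundary is assumed.

\begin{theorem}\label{thm:main}
Let $D$ be a relatively compact, locally Stein open subset of a complex surface $M$. Let $E\subset M\setminus D$ be an exceptional curve, possibly disconnected or empty. Suppose that
\begin{enumerate}
\item every closed positive $(1,1)$-current supported in $\partial D$ is supported in $E$;
\item no connected component of $E$ is a hole of $D$.
\end{enumerate}
Then $D$ is $1$-convex.
\end{theorem}

Theorem \ref{thm:main} is proved in Section \ref{sec:main}, and Theorem \ref{thm:kato} in Section \ref{sec:kato}. In Section \ref{sec:ex} we determine on which other compact non-K\"ahler surfaces the conclusion of Theorem \ref{thm:kato} holds.

Earlier general criteria, such as those of Elencwajg \cite{El} and Sibony \cite{Si}, are in terms of strictly psh functions or, dually, of $\partial\db$-closed currents. The absence of \emph{closed} currents was shown to give convexity by Canales Gonz\'alez \cite{Ca} for complements of analytic Levi-flat hypersurfaces, and by Deroin, Dupont and Kleptsyn \cite{DDK} for complements of certain limit sets of foliations, both in K\"ahler surfaces. Near $E$ our theorem is a continuity principle at a normal surface singularity. Special cases of such a principle are due to Simha \cite{Sim} and to Col\c toiu and Tib\u ar \cite{CTi}. Steinness of domains of holomorphy near such a point is asserted in \cite{Ala}. We use none of these results.

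\section{A Convexity Theorem}\label{sec:main}

The plan for Theorem \ref{thm:main} is to compare two disjoint pseudoconcave sets, the complement of $D$ and the hull of a compact set in $D$. We must show that they stay apart. In dimension two, a Bochner identity bounds the energy of a function separating two such sets, and a small singular weight makes this energy large when the sets are close. This keeps them apart away from $E$. Near $E$ we combine similar estimates with an argument which pushes discs. Separating pseudoconvex ends by a function of least energy is an idea from K\"ahler geometry; see Napier and Ramachandran \cite{NR}.

We write $\Lev u=i\partial\db u$ and $|\partial u|^2=i\partial u\wedge\overline{\partial u}$, and we regard real $(1,1)$-forms as Hermitian forms.

\begin{definition}
A closed subset of a surface is \emph{pseudoconcave} if its complement is locally Stein. For $K\subset D$ compact, a compact set $L\subset D$ is \emph{$K$-concave} if $L\setminus K$ is pseudoconcave in $D\setminus K$. We say that $D$ has \emph{bounded hulls} if, for each $K$, the union of all $K$-concave sets is relatively compact in $D$.
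\end{definition}

\begin{remark}\label{rem:facts}
We shall use the following known facts.
\begin{enumerate}
\item A closed set $Z$ in a surface is pseudoconcave if and only if no locally defined strictly psh function has a finite local maximum on $Z$. It suffices to test smooth functions \cite{Sl1,Sl2}. We call this the maximum principle. The closure of a union of pseudoconcave sets is pseudoconcave.
\item If $\Omega\subset\C^2$ is pseudoconvex and $R(x,v)$ is the largest $R$ with $\{x+tv:|t|<R\}\subset\Omega$, then $-\log R$ is psh in $(x,v)$. Also $-\log\dist(\cdot,\partial\Omega)$ is psh.
\item A compact set with no nonempty compact pseudoconcave subset has a smooth strictly psh function on a neighbourhood \cite{Sh}.
\item A continuous function with $\Lev u\geq\gamma$, where $\gamma$ is a continuous form, can be uniformly approximated by smooth functions with an arbitrarily small loss in this inequality \cite{Ri}.
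\end{enumerate}
\end{remark}

\begin{prop}\label{prop:hulls}
If $D$ has bounded hulls, then $D$ is $1$-convex.
\end{prop}

\begin{proof}
Each $K$ lies in a largest $K$-concave set $K^*$, and $K^{**}=K^*$. Let $K=K^*$, and let $Q\supset K$ be compact. Consider the continuous psh functions $u\geq0$ near $Q$ which vanish on $K$, and let $\widehat K\subset Q$ be their common zero set.

We claim that $\widehat K$ is $K$-concave, hence equal to $K$. Otherwise there are a coordinate ball $B$ about some $x\in\widehat K$, with $\overline B\cap K=\emptyset$, and a smooth psh function $v$ on $\overline B$ with $v(x)>0$ and $v<0$ on $\widehat K\cap\partial B$. Choose $u$ as above with $u>v$ on $Q\cap\partial B$. Replacing $u$ by $\max(u,v)$ in $B$ contradicts $x\in\widehat K$.

Exhaust $D$ by compact sets $K_n=K_n^*\subset\operatorname{int}K_{n+1}$. Given a continuous psh $w\geq0$ near $K_{n+1}$, choose a continuous psh $u\geq 0$ near $K_{n+2}$ which vanishes on $K_n$ and exceeds $n+\max_{K_{n+1}}w$ on $K_{n+2}\setminus\operatorname{int}K_{n+1}$. The function equal to $\max(w,u)$ on $K_{n+1}$ and to $u$ elsewhere agrees with $w$ on $K_n$. Iteration gives a continuous psh exhaustion $p$ of $D$.

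Every compact pseudoconcave set in $D$ lies in $K_1$. So for large $n$ there is a strictly psh function $v_n$ near $\{n\leq p\leq n+3\}$. For $C_n'\gg C_n\gg1$, the function
\[w_n=\max\bigl(0,\ v_n+C_n(p-n-\tfrac12),\ C_n'(p-n-\tfrac52)\bigr)\]
extends to a psh function on $D$. It vanishes on $\{p\leq n\}$ and is strictly psh near $\{n+1\leq p\leq n+2\}$. The required exhaustion is $p+\sum w_n$.
\end{proof}

Assume now the hypotheses of Theorem \ref{thm:main}. They are preserved by blowing up points of $E$, so we may assume that $E$ has smooth components $E_i$ and normal crossings. There is a divisor $\mathcal E=\sum m_iE_i$, with all $m_i>0$, such that $\mathcal O(-\mathcal E)$ is positive near $E$ \cite{Gr}. Let $s_i$ be the canonical section of $\mathcal O(E_i)$, and choose metrics such that
\[y_i=-\log\|s_i\|\geq1,\qquad r=\sum m_iy_i,\qquad \omega_0=-\Lev r>0\ \text{ near }E.\]
The form $\omega_0$ extends smoothly across $E$, and is positive on $E$ as well. If $E$ is empty, then $r=0$.

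Put $A=M\setminus D$, and fix a compact $K\subset D$. Choose $K$-concave sets $L_1\subset L_2\subset\cdots$ whose union is dense in the union of all $K$-concave sets. Let $L$ be the closure of $\bigcup L_j$ in $M$. The theorem rests on two lemmas.

\begin{lemma}\label{lem:away}
$L\cap A\subset E$.
\end{lemma}

\begin{lemma}\label{lem:near}
$L\cap E=\emptyset$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By the lemmas, $L$ is a compact subset of $D$. Thus $D$ has bounded hulls, and Proposition \ref{prop:hulls} applies.
\end{proof}

It remains to prove the lemmas. Constants, including those implied by $\lesssim$ and $\approx$, never depend on $j$.

\subsection{Proof of Lemma \ref{lem:away}}\label{sub:away}

We begin with the duality argument of Sullivan \cite{Su}. There is a real $1$-form $a$ with $\omega_0+(da)^{1,1}>0$ along $\partial D$. If not, the Hahn--Banach theorem gives a positive current $T\neq0$, supported in $\partial D$, which annihilates all $(da)^{1,1}$ and has $T(\omega_0)\leq0$. Then $T$ is closed, so it is supported in $E$, where $\omega_0>0$. This is absurd. Fix a Hermitian metric $\omega$ on $M$ equal to $\omega_0+(da)^{1,1}$ near $\partial D$.

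Let $d_A$, $d_E$, $d_j$ be the distances to $A$, $E$, $L_j$, truncated at $1$. In coordinate balls the truncated functions $-\log\dist(\cdot,A)$ are psh off $A$, and on overlaps they differ by bounded amounts. Add cut-off functions, take the maximum, and smooth. This gives a smooth function $\psi_A\geq2$ on $D$ with
\[|\psi_A+\log d_A|\leq C,\qquad \Lev\psi_A\geq-C\omega .\]
In the same way we obtain $\psi_j$ for $L_j$. It is defined near $\overline D\cup E$, off $L_j$ and a fixed compact neighbourhood of $K$ in $D$. For either function, $\hat\psi=\psi-\log\psi$ satisfies $\Lev\hat\psi\geq|\partial\log\psi|^2-C\omega$. For constants $0<\eps\ll\kappa\ll1$, put
\[\varphi_A=\eps\hat\psi_A-\kappa r,\qquad\varphi_j=\varphi_A+\eps\hat\psi_j,\qquad\omega_D=\omega+\eps\Lev\hat\psi_A.\]
We also use the metrics $\omega'=\omega_D+\eps'\Lev\hat\psi_j$, where $0<\eps'\leq\eps$. They satisfy $\omega'\geq\omega_D/2\geq\omega/4$ and $\partial\omega'=\partial\omega$.

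Let $G=\{x\in D:d_A(x)<d_0\}$, where $d_0$ is small and is chosen after $\eps$. Put $K'=D\setminus G$. We write $\|\cdot\|_{\omega'}$ for the $L^2$ norm on $G\setminus L_j$ with metric $\omega'$ and weight $e^{\varphi_j}$, and similarly for the other metrics. Call $h\in C_c^\infty(D)$ \emph{$j$-admissible} if $h=1$ near $K'\cup L_j$. Complex values are allowed.

\begin{cla}\label{cl:hardy}
For $g\in C_c^\infty(G\setminus L_j)$ and for $j$-admissible $h$,
\[\int|g|^2\Bigl(\frac1{d_A}+\frac1{d_j}\Bigr)e^{\varphi_j}\omega^2\lesssim\|\db g\|_\omega^2,\qquad
\int|h|^2e^{\varphi_A}\omega^2\lesssim1+\|\db h\|_\omega^2 .\]
The constant in the first inequality is independent of $d_0$.
\end{cla}

\begin{proof}
For a subharmonic weight $\varphi$ on an open subset of $\C^2$, integration by parts gives
\[\int|g|^2\Delta\varphi\,e^\varphi\leq4\sum_i\int|\partial g/\partial\bar z_i|^2e^\varphi\]
for compactly supported $g$. In a coordinate ball near $\partial D$, replace $\psi_A$ and $\psi_j$ by the truncated Euclidean functions $t=-\log\dist$, and $r$ by a pluriharmonic function. This changes $\varphi_j$ by a bounded amount. We have $\Delta(t-\log t)\geq|\nabla t|^2/t^2$, and $|\nabla t|=1/\dist$ almost everywhere that $t$ is not truncated. A partition of unity now gives the first inequality, with the extra term $\int|g|^2e^{\varphi_j}\omega^2$ on the right. This term is absorbed, because $1/d_A>1/d_0$ on $G$. The same argument with $\varphi_A$ gives the second inequality, since $h=1$ on $K'$ and $\varphi_A\leq\varphi_j$.
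\end{proof}

The next claim is a weighted and twisted form of Siu's $\partial\db$-Bochner formula \cite{Siu}. In dimension two it needs no K\"ahler metric.

\begin{cla}\label{cl:bochner}
Let $\beta$ be a smooth $(0,1)$-form with compact support in $G\setminus L_j$. Put $\gamma=e^{-\varphi_j}\partial(e^{\varphi_j}\beta)$, and let $\Lambda\gamma$ be its $\omega'$-trace. Then, uniformly in $\eps'$,
\[\|\beta\|_{\omega'}^2\lesssim\|\Lambda\gamma\|_{\omega'}^2+\|\db\beta\|_{\omega'}^2 .\]
\end{cla}

\begin{proof}
Put $T=ie^{\varphi_j}\bar\beta\wedge\beta$. Two integrations by parts give
\[\int\gamma\wedge\bar\gamma\,e^{\varphi_j}=\int\Lev\varphi_j\wedge T-\int\db\beta\wedge\overline{\db\beta}\,e^{\varphi_j}.\]
On a surface $\gamma\wedge\bar\gamma=(|\Lambda\gamma|^2-|\gamma|^2)\omega'^2/2$. Hence
\[\|\gamma\|^2+\int\Lev\varphi_j\wedge T=\|\Lambda\gamma\|^2+\|\db\beta\|^2 .\]
Moreover $|\int da\wedge T|=|\int a\wedge dT|\leq C(\|\gamma\|+\|\db\beta\|)\|\beta\|$, with $C$ independent of $\kappa$ and $\eps$. Finally, on $G\setminus L_j$,
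\[\Lev\varphi_j+\kappa(da)^{1,1}=\kappa\omega+\eps\Lev(\hat\psi_A+\hat\psi_j)\geq\kappa\omega'-C\eps\omega\geq\tfrac\kappa2\omega'.\]
Therefore $(\kappa/2-C\kappa^2)\|\beta\|^2\leq\|\Lambda\gamma\|^2+2\|\db\beta\|^2$.
\end{proof}

\begin{cla}\label{cl:energy}
The numbers $e_j=\inf\{\|\db h\|_{\omega_D}^2:h\text{ is $j$-admissible}\}$ are bounded.
\end{cla}

\begin{proof}
Suppose that $e_j\to\infty$ along a subsequence, and fix a small $\eta>0$. Since $\omega_D\gtrsim|\partial\log\psi_A|^2$, there is a function $\chi$ of $\psi_A$ which is $0$ near $K'$, is $1$ outside a compact set $K_\eta\subset D$, and has $|d\chi|_{\omega_D}\leq\eta$.

We first construct $j$-admissible functions $h_j$ with
\begin{equation}\label{eq:conc}
\|\db h_j\|^2_{\omega_D}\lesssim e_j,\qquad\|\chi\db h_j\|^2_{\omega_D}\lesssim\eta^2e_j,
\end{equation}
where the constants do not depend on $\eta$. Choose a $j$-admissible $h$, and then $\eps'$, such that $\|\db h\|^2_{\omega'}\leq2e_j$. Complete $C_c^\infty(G\setminus L_j)$ in the norm $\|\db g\|_{\omega'}$, and consider
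\[b(g,g')=\int i\,\partial(\bar g'\omega')\wedge\db g\,e^{\varphi_j}.\]
This is the inner product, plus a term containing $\partial\omega'=\partial\omega$. By Claim \ref{cl:hardy} that term is at most $C\sqrt{d_0}\,\|\db g\|_{\omega'}\|\db g'\|_{\omega'}$. For small $d_0$, the Lax--Milgram lemma gives $g$ in the completion with $b(h+g,\cdot)=0$. The form $\beta=\db(h+g)$ then satisfies
\[\omega'\wedge\partial(e^{\varphi_j}\beta)=0,\qquad\|\beta\|^2_{\omega'}\lesssim e_j,\]
and it is smooth by ellipticity.

The function $\log\psi_A+\log\psi_j$ tends to infinity at $A\cup L_j$ and has bounded $\omega'$-gradient. Using it to cut off, we may apply Claim \ref{cl:bochner} to $\chi\beta$. The result is $\|\chi\beta\|^2_{\omega'}\lesssim\eta^2e_j$. Approximating $g$ by compactly supported functions gives \eqref{eq:conc}.

Put $f_j=(h_j-1)/\sqrt{e_j}$. By Claim \ref{cl:hardy} and \eqref{eq:conc}, both $f_j$ and $\db f_j$ are bounded in $L^2_{\rm loc}(D)$. So we may assume that $f_j$ converges in $L^2_{\rm loc}(D)$. Apply Claim \ref{cl:hardy} to $\chi_0^2f_j$, where $\chi_0\in C_c^\infty(D)$ is a cut-off function, and use the Cauchy--Schwarz inequality. Since $d_je^{\varphi_j}$ is locally bounded, we get $\int_Q|f_j|^2/d_j\leq C_Q$ for each compact $Q\subset D$. For $l>k$ we have $d_l\leq d_k$. Splitting $Q$ according to whether $d_k$ is small, we conclude that
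\begin{equation}\label{eq:cauchy}
\int_Q|f_k-f_l|^2d_k^{-\eps}\longrightarrow0\qquad(l>k\to\infty).
\end{equation}

Let $\chi_1$ be a cut-off function equal to $0$ on $K_\eta$ and to $1$ near $\partial D$. Take $l>k$ with $t=\sqrt{e_k/e_l}\leq1/2$. The function
\[1+\chi_1\frac{(h_k-1)-t(h_l-1)}{1-t}=1+\frac{\sqrt{e_k}}{1-t}\,\chi_1(f_k-f_l)\]
is $k$-admissible. Since $e^{\varphi_k}\lesssim e^{\varphi_l}$, its energy is at most $(C\eta^2+o(1))e_k$, by \eqref{eq:conc} and \eqref{eq:cauchy}. For small $\eta$ this contradicts the definition of $e_k$.
\end{proof}

We finish the proof of Lemma \ref{lem:away} by showing that $d_E^N/d_A$ is bounded on $\bigcup L_j$, for a suitable $N\geq1$. Suppose that it is not. Let $x$ maximize this quotient on $L_j$, and put $\delta=d_A(x)$ and $\varrho=c\,d_E(x)$, with $c$ small. Then $\delta/\varrho^N\to0$. The coordinate ball $B$ of radius $\varrho$ about $x$ misses $K$, and $d_A\gtrsim\delta$ on $L_j\cap B$.

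Let $R(\cdot,\cdot)$ be as in Remark \ref{rem:facts}(2), for $B\cap D$. The function $v\mapsto-\log R(x,v)$ is psh and logarithmically homogeneous. So its mean over the unit sphere is within an absolute constant of its maximum there. Hence there is an orthonormal basis $v_1,v_2$ with $R(x,v_i)\approx\delta$. Introduce coordinates $z$ by $x+(\varrho/10)(z_1v_1+z_2v_2)$, and put
\[u_i=\log(\delta/R(\cdot,v_i)),\qquad u=u_1+u_2 .\]
For some constant $C_1>0$ we have $u(0)\geq-C_1$, and $u_i\leq C_1$ on $L_j\cap\{|z|\leq1\}$. Let
\[P=L_j\cap\{|z|\leq1,\ u\geq-4C_1\}.\]

As in Alexander \cite{Al}, we show that one of the projections $z_i(P)$ has area at least $\pi/64$. If not, choose neighbourhoods $V_i$ of $z_i(P)$ of area less than $\pi/64$. The Cauchy transform of $1_{V_i}$ is bounded by $(\operatorname{area}V_i/\pi)^{1/2}$, by the Ahlfors--Beurling inequality. So there are holomorphic functions $g_i$ on $V_i$ with $|g_i-\bar z_i|\leq1/8$. Consider
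\[\max\Bigl(u-8C_1\re\sum z_ig_i(z_i),\ -\tfrac32C_1\Bigr)\]
on $V_1\times V_2$. It extends by $-\frac32C_1$ to a psh function near $L_j\cap\{|z|\leq1\}$. It is at least $-C_1$ at the origin, and equals $-\frac32C_1$ on $L_j\cap\{|z|=1\}$. This violates the maximum principle.

Say that $z_1(P)$ has area at least $\pi/64$. Each line $\{z_1=\text{const}\}$ meeting $P$ contains points $z_2=t_1$ of $L_j$ and $z_2=t_2$ of $A$ with $|t_1-t_2|\lesssim\delta/\varrho$. Let $h$ be $j$-admissible with bounded energy, extended by zero. On such a line $h(t_1)-h(t_2)=1$. Apply the Cauchy--Pompeiu formula to $h$ times a cut-off function. The Cauchy--Schwarz inequality then gives
\[1\lesssim\Bigl(\frac\delta\varrho\Bigr)^{\eps}\int_{|z_2|<3}\frac{|\partial h/\partial\bar z_2|^2}{|z_2-t_1|^{\eps/2}|z_2-t_2|^{\eps/2}}+\Bigl(\frac\delta\varrho\Bigr)^2\int_{|z_2|<3}|h|^2 .\]
On $B$ we have $e^{\varphi_A}\gtrsim\varrho^{C}$ and $e^{\varphi_j}\gtrsim\varrho^{C}(d_Ad_j)^{-\eps/2}$. Integrate over $z_1(P)$, and use Claims \ref{cl:hardy} and \ref{cl:energy}. We obtain $1\lesssim\delta^\eps\varrho^{-N_1}$, with an exponent $N_1\geq1$ independent of $N$. For $N=N_1/\eps$ this is a contradiction.\qed

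\subsection{Proof of Lemma \ref{lem:near}}

We treat one connected component of $E$ at a time, so assume that $E$ is connected. Let $U$ be a small strongly pseudoconvex neighbourhood of $E$, disjoint from $K$, on which $\omega_0>0$. From now on $A$ denotes $(A\cap U)\setminus E$. It is pseudoconcave in $U\setminus E$. It accumulates on $E$, since $E$ is not a hole, and it is disjoint from $L$ by Lemma \ref{lem:away}. The sets $L_j$ are pseudoconcave in $U$ and miss $E$. We assume, for a contradiction, that
\[R_j=\max_{L_j}r\longrightarrow\infty .\]

\subsubsection*{Charts}
Replace $\mathcal E$ by a large multiple. Then each point of $E$ is the centre of coordinates $z_i=g_i/f$, defined near the closed unit bidisc, in which $E$ is $\{z_1=0\}$ or $\{z_1z_2=0\}$. Here $f,g_1,g_2$ are sections of $\mathcal O(-\mathcal E)$ near $\overline U$, and $f$ generates this sheaf on the bidisc and at every node of $E$. Fix finitely many such charts, only one for each node, whose half-size bidiscs cover $E$. All estimates below are made where $r$ is large, on compact subsets of the open bidiscs.

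In a node chart put $\zeta_i=-\log z_i$ and $b_i=\re\zeta_i$. In the other charts define $\zeta_1,b_1$ in the same way, and put $\zeta_2=z_2$ and $b_2=(1-|z_2|^2)/2$. Vectors $X$ and translations $x+X$ refer to the coordinates $\zeta$. Set
\[x_i=X_i/b_i,\qquad\|X\|=|x_1|+|x_2|,\qquad|X|^2=|x_1|^2+|x_2|^2 .\]
In all cases $\Lev(-\log b_i)=|x_i|^2/4$. In a node chart let $p_i=m_ib_i/(m_1b_1+m_2b_2)$, where $m_1,m_2$ are the multiplicities of the two branches. In the other charts let $p_1=1$ and $p_2=0$. Put
\[\rho=|\partial\log r|^2,\qquad Q=p_1p_2|x_1-x_2|^2 .\]
For a branch $\{z_i=0\}$ of $E$, the difference $y_i-b_i$ is smooth across $E$. Therefore
\begin{equation}\label{eq:dr}
2\partial\log r=p_1x_1+p_2x_2+O(|X|/r),\qquad4\rho\geq\min_i|x_i|^2-Q-C|X|^2/r .
\end{equation}
When $\min(b_1,b_2)$ is bounded by some $T$, we number the coordinates so that $b_2\leq T$. This applies, in particular, on overlaps of charts. In that case
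\begin{equation}\label{eq:strip}
r\approx b_1,\qquad Q\lesssim_T|X|^2/r,\qquad|X|^2\lesssim_T\omega_0+\rho .
\end{equation}
We always have $\omega_0\lesssim|X|^2$.

For a small $\kappa>0$, define
\[\tau=r+\sqrt r+\kappa\sum_{i<k,\ E_i\cap E_k\neq\emptyset}\frac{y_iy_k}{y_i+y_k},\qquad\theta=-\Lev\tau .\]
Then $\tau\approx r$ and $|\partial\tau|^2\lesssim r^2|X|^2$. Moreover
\begin{equation}\label{eq:theta}
\theta\gtrsim rQ+\sqrt r\,\rho+\min(b_1,b_2,\sqrt r)\,|X|^2 .
\end{equation}
Indeed, $st/(s+t)$ is concave and has partial derivatives in $[0,1]$, and differentiation gives
\[\theta\geq\frac{\omega_0}2+\frac{\sqrt r}4\rho+\kappa\sum\frac{2y_i^2y_k^2}{(y_i+y_k)^3}\Bigl|\partial\log\frac{y_i}{y_k}\Bigr|^2 .\]
If $\mu=\min(b_1,b_2)$ is bounded, \eqref{eq:theta} follows from \eqref{eq:strip}. If $\mu$ is large, the sum is at least $c\mu|x_1-x_2|^2-C|X|^2/\mu$. Then \eqref{eq:theta} follows from $rQ\approx\mu|x_1-x_2|^2$ and $|X|^2\lesssim|x_1-x_2|^2+\rho$.

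\subsubsection*{Distances}
Let $Z$ be pseudoconcave in $U\setminus E$, and let $N\geq1$. In the chart with index $\alpha$, define for $x\notin Z$
\[\delta_Z^\alpha(x)=\min\bigl(N,\ \inf\{r(x)\|\Delta\|:x+\Delta\in Z\}\bigr),\qquad u_Z^\alpha=\log\Bigl(\frac1{\delta^\alpha_Z}+\frac1N\Bigr).\]
The norm is taken at $x$. We say that $x$ is \emph{vertically $N$-close} to $Z$ if $x+\Delta\in Z$ for some $\Delta=(\Delta_1,0)$ with $r(x)\|\Delta\|\leq N$.

\begin{cla}\label{cl:dist}
The following hold where $r$ is large in terms of $N$ (and of $T$, in (2)). The constants do not depend on $Z$.
\begin{enumerate}
\item $\Lev u^\alpha_Z\geq-Q-C_N|X|^2/r$.
\item Consider an open set on which $b_2\leq T$, $\delta_Z^\alpha<N$, and no point is vertically $N$-close to $Z$. There $\Lev u_Z^\alpha\geq r^{-3/4}(c|X|^2-\rho)$.
\item On overlaps $\delta_Z^\alpha\approx\delta_Z^\beta$, uniformly in $N$; we write $\delta_Z$ for any of these functions. There are smooth functions $\chi_\alpha$ on the closed bidiscs, depending on $N$, such that
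\[u_Z=\max_\alpha\,(u_Z^\alpha+\chi_\alpha/r),\]
taken over slightly shrunken charts, is continuous and satisfies (1).
\end{enumerate}
\end{cla}

\begin{proof}
Write $\delta=\delta_Z^\alpha$. It suffices to prove (1) and (2) for smooth functions touching $u^\alpha_Z$ from above at a point $x$. If $\delta(x)=N$, such a function has a local minimum at $x$, and we are done. Otherwise it has the form $\log(e^v+1/N)$, where $v$ touches $-\log\delta$ from above. Let $\Delta$ realize $\delta(x)$, and put $s=\|\Delta\|=\delta/r$.

First, $v(x+X)\geq-\log(r\|\Delta-X\|)$, with $r$ and the norm taken at $x+X$, and equality holds for $X=0$. So the numbers $\xi_i=2sb_i\,\partial v/\partial\zeta_i$ satisfy $|\xi_i|\leq1+Cs$, and $|\xi_i|\geq1-Cs$ if $\Delta_i\neq0$. Since $2s\,\partial v(X)=\xi_1x_1+\xi_2x_2$, we get
\begin{equation}\label{eq:dir}
\Delta_i\neq0\quad\Longrightarrow\quad|x_i|\leq\min(|x_1|,|x_2|)+Cs(|\partial v(X)|+|X|).
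\end{equation}

Next, choose holomorphic functions $h_i$ with $h_i(x)=0$ and $d\re h_i=d\log b_i$ at $x$. Put $V=(\Delta_1e^{h_1},\Delta_2e^{h_2})$. Let $R(x')$ be the largest $R\leq2$ such that $\{x'+tV(x'):|t|<R\}$ misses $Z$. Then $-\log R$ is psh, and
\[v\geq-\log R-\log\|V\|-\log r\]
near $x$, with equality at $x$. At $x$ we have $\Lev\log\|V\|=\sum w_i|x_i|^2/4$, where $w_i=|\Delta_i|/(sb_i)$ and $w_1+w_2=1$. Also $\Lev(-\log r)\geq\rho$. By \eqref{eq:dr} and \eqref{eq:dir},
\[\Lev v\geq-Q/4-C_N|X|^2/r-Cs|\partial v||X| .\]

The Levi form of $\log(e^v+1/N)$ is a factor in $[\frac12,1]$ times
\[\Lev v+\frac{\delta}{N+\delta}|\partial v|^2\geq-Q/4-C_N|X|^2/r+s^2|\partial v|^2 .\]
Here we used $\delta/(N+\delta)\geq rs/2N$ and $s\leq N/r$. This proves (1). In (2) we have $\Delta_2\neq0$, so \eqref{eq:dr} and \eqref{eq:dir} give $s^2|\partial v|^2\geq c|X|^2-\rho$. Keeping only the fraction $r^{-3/4}$ of the term $s^2|\partial v|^2$, and using \eqref{eq:strip}, we obtain (2).

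On an overlap, $\zeta_1^\beta-\zeta_1^\alpha$ and $\zeta_2^\beta$ are locally holomorphic functions of $z^\alpha$ across $E$, and $b_1^\beta=b_1^\alpha+O(1)$. So a displacement with $r\|\Delta\|\leq N$ in chart $\alpha$ has, in chart $\beta$, norm at most
\[(1+C_N/r)|\Delta_1|/b_1^\alpha+C|\Delta_2| .\]
This gives the comparison in (3). Suppose now that $1-2\eta\leq|z_2^\alpha|\leq1-\eta$, with $\eta$ small, and let $\beta$ be a chart whose half-size bidisc contains the point. Then $C$ is independent of $\eta$, while $b_2^\alpha\lesssim\eta$. Hence $u_Z^\alpha\leq u_Z^\beta+C_N/r$. Shrink the charts to radius $1-\eta$. Take $\chi_\alpha=0$ on the half-size bidisc, and $\chi_\alpha<-C_N$ where $\max|z_i|\geq1-2\eta$. No term then attains the maximum near the boundary of its chart, and (3) follows.
\end{proof}

The contradiction will come from three further claims.

\begin{cla}\label{cl:lower}
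For $N=1$, the function $\delta_A$ has a positive lower bound on the part of $\bigcup L_j$ where $r$ is large.
\end{cla}

\begin{cla}\label{cl:vert}
Given $N$ and $T$, no point of $\bigcup L_j$ with $b_2\leq T$ and $r$ sufficiently large is vertically $N$-close to $A$.
\end{cla}

\begin{cla}\label{cl:close}
There are constants $c_0,N_0>0$ such that, for each $N$ and all large $j$, some point of $L_j$ has $r\geq c_0R_j$ and $\delta_A\leq N_0$.
\end{cla}

Assume these claims. On the compact set $L_j\cap\{r\geq c_0R_j/2\}$, where $r\approx R_j$, consider
\[\Phi=u_A+(\Lambda_2r-\Lambda_1\tau)/R_j .\]
We choose $\Lambda_1$, $\Lambda_2$, $N$, $T$ and $j$ large, in this order. By \eqref{eq:theta} we can arrange that $\Lambda_1\theta/R_j\geq2Q$. By Claim \ref{cl:lower}, $u_A\leq C$ on our set. At the point given by Claim \ref{cl:close}, $u_A\geq-C$. In both cases $C$ is independent of $N$. So for large $\Lambda_2$, the maximum of $\Phi$ is attained at a point $x$ with $r(x)>c_0R_j/2$. Moreover $u_A(x)$ is bounded below independently of $N$. For large $N$ it follows that $\delta_A^\alpha(x)<N$, where $\alpha$ is a chart attaining the maximum in $u_A(x)$.

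The function $u_A^\alpha+\chi_\alpha/r+(\Lambda_2r-\Lambda_1\tau)/R_j$ has a local maximum on $L_j$ at $x$. Its Levi form is at least
\[\Lev u_A^\alpha-C_N|X|^2/r+\Lambda_1\theta/R_j .\]
If $\min(b_1,b_2)\geq T$ at $x$, this is positive definite near $x$, by Claim \ref{cl:dist}(1) and \eqref{eq:theta}. Otherwise Claim \ref{cl:vert} allows us to use Claim \ref{cl:dist}(2) near $x$. Since $\theta/R_j\gtrsim r^{-1/2}\rho$, the form is again positive definite. This contradicts the maximum principle. Lemma \ref{lem:near} is thus reduced to the three claims.

\subsubsection*{Tools for Claims \ref{cl:lower} and \ref{cl:vert}}
Fix a large $r_1$, and put
\[W_j=\{r_1<r<\infty\}\setminus(A\cup L_j).\]
Take $N=1$ in the definition of the distances. For small $\eps>0$, let $\varphi=\varphi_j$ now denote a smoothing of $\eps(u_A+u_{L_j})$. Then
\begin{equation}\label{eq:phi}
e^{-\varphi}\approx(\delta_A\delta_{L_j})^\eps,\qquad\Lev\varphi\geq-C\eps(Q+|X|^2/r)\geq-C\eps\theta/r .
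\end{equation}

We use two standard results on a Stein surface: the twisted $\db$-estimate and the extension theorem of Ohsawa and Takegoshi \cite{OT}, in the form given in \cite[\S\S3--4]{De}.

\begin{enumerate}
\item[(T)] Let $\tilde\tau,\lambda>0$ be smooth, and suppose that
\[B=\tilde\tau\Lev\varphi-\Lev\tilde\tau-|\partial\tilde\tau|^2/\lambda>0 .\]
For a $\db$-closed $(2,1)$-form $\gamma$ there is a solution of $\db v=\gamma$ with
\[\int\frac{|v|^2e^{-\varphi}}{\tilde\tau+\lambda}\leq2\int|\gamma|_B^2e^{-\varphi}dV_B,\]
provided that the right side is finite. A term $\db g\wedge\Omega$ of $\gamma$, with $g$ real and $|\partial g|^2\leq C_1B$, has squared norm at most $C_1\int_{\supp dg}|\Omega|^2e^{-\varphi}$.
\item[(OT)] Let $\psi$ be smooth and psh. Let $s$ be holomorphic, with $|s|\leq1/e$ and $ds\neq0$ on $Y=\{s=0\}$. Each holomorphic $1$-form $\eta$ on $Y$ is the residue of a meromorphic $2$-form $\Omega$, with at most a simple pole along $Y$ and no other pole, such that
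\[\int|\Omega|^2(\log|s|)^{-2}e^{-\psi}\leq C\int_Y|\eta|^2e^{-\psi}.\]
The constant is absolute.
\end{enumerate}
Both apply to locally Stein open subsets of $U\setminus E$. Such a set becomes Stein when we remove the zero set of a generic holomorphic function vanishing on $E$, and $L^2$ solutions extend across this zero set.

Fix a smooth function $h$ on $U\setminus E$ which is $1$ near $L\setminus E$ and $0$ near $A$. Fix a cut-off function $\chi$, equal to $1$ near $E$ and supported in $\{r>r_1\}$. The set $\Sigma=\supp dh\cap\supp d\chi$ is compact and lies in every $W_j$, and the weights $\varphi_j$ are uniformly bounded on it.

Let $Y_1,\dots,Y_n$ be smooth closed curves in $\{r_1<r<\infty\}$. Let $\eta_k$ be a meromorphic $1$-form on $Y_k$ whose only poles lie near $E$: a simple pole of residue $1$ in $L_j$, and a simple pole in $A$. Suppose that $\Theta$ is a meromorphic $2$-form on $W_j$ whose only poles are simple poles along the $Y_k$, with residue $\sum\eta_k$. Then
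\begin{equation}\label{eq:res}
n\lesssim\int_\Sigma|\Theta|+\sum_k\int_{Y_k\cap\supp d\chi}|\eta_k|,
\end{equation}
with norms and volumes taken in the metric $\omega_0$. To see this, multiply $h$ by a function of $r$ which is $1$ for $r\leq R_j+1$ and $0$ for large $r$. Then $\chi\,\db h$ has compact support in $W_j$. The residue formula gives
\[\int\Theta\wedge\db\chi\wedge\db h=\pm2\pi i\sum_k\int_{Y_k}\chi\,\eta_k\wedge\db h .\]
By Stokes' theorem, each integral on the right equals $\pm2\pi i-\int_{Y_k}h\,\eta_k\wedge\db\chi$.

\begin{proof}[Proof of Claim \ref{cl:lower}]
Suppose that the claim fails. Then there is a sequence of points $x\in L_j$ and $a=x+\Delta\in A$, with $x$ in one half-size chart, such that $\delta=r(x)\|\Delta\|\to0$. Since $A\cap L=\emptyset$, we have $\sigma=r(x)\to\infty$.

\emph{A curve through $x$ and $a$.} Put $t_1=z_1/z_1(x)-1$. Put $t_2=z_2/z_2(x)-1$ in a node chart, and $t_2=z_2-z_2(x)$ otherwise. Let $\ell$ be a linear form in $(t_1,t_2)$, of norm one, vanishing at $a$. With $f$ the denominator of the chart, $f\ell$ extends holomorphically to $U$. We have $|f\ell|\lesssim e^{\sigma-r}$ and $|f(x)|\approx|f(a)|\approx e^{-\sigma}$. Define
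\[F=e^\sigma f(x)^3f\ell+(f-f(x))(f-f(a))(f^2+f(x)^2),\qquad Y=\{F=0\}.\]
Then $F=f^4+O(e^{-\sigma})$ and $F=f(x)^3f(a)+O(e^{-r})$ on $U$. In particular $r\leq4\sigma+C$ on $Y$.

On a bidisc of fixed size in $(t_1,t_2)$, the curve $Y$ has an equation $\ell+e^{-\sigma}H=0$, with $H$ holomorphic and bounded. So $Y$ contains a disc $\{|t|<c\}$ which is a graph over $\{\ell=0\}$ with slope $O(e^{-\sigma})$. On it $x$ is $t=0$ and $a$ is $t=t_0$, where $|t_0|\approx|\Delta_1|+|\Delta_2|\lesssim\delta$. On this disc
\begin{equation}\label{eq:ondisc}
\delta_{L_j}\lesssim\delta\,|t|/|t_0|,\qquad\delta_A\lesssim\delta\,|t-t_0|/|t_0| .
\end{equation}
By Bertini's theorem, after adding to $F$ an arbitrarily small function vanishing at $x$ and $a$, we may assume that $dF\neq0$ on $Y$.

\emph{A $1$-form on $Y$.} Let $\chi_1(t)$ be a fixed cut-off function on the disc, equal to $1$ near $0$. Write $d(\chi_1\log\frac t{t-t_0})=\eta_0+\gamma_0$, with $\eta_0$ of type $(1,0)$ and $\gamma_0$ of type $(0,1)$. We use the branch of the logarithm which is $O(t_0)$ on $\supp d\chi_1$. For $w\in C_c^\infty(Y)$,
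\[\Bigl|\int w\,\partial\gamma_0\Bigr|\leq\|\gamma_0\|\,\|\partial w\|=\|\gamma_0\|\,\|\db w\| .\]
So there is a $(1,0)$-form $\eta_1$ with $\db\eta_1=\partial\gamma_0$ and $\|\eta_1\|_{L^2(Y)}\lesssim|t_0|$. The form $\eta=\eta_0+\eta_1$ is meromorphic, with simple poles at $x$ and $a$ only. By \eqref{eq:phi} and \eqref{eq:ondisc},
\[\int_{Y\cap W_j}|\eta|^2e^{-\varphi}\lesssim\delta^{2\eps}.\]

\emph{Extension.} As a section of $\mathcal O(-\mathcal E)$, $f$ has finitely many zeros on $E$, none of them a node. Let $V$ be a small neighbourhood of these zeros. Off $V$ we have $|f|\approx e^{-r}$, if $r_1$ is large. Choose a smooth function $q$ on $U$ which is strictly psh near $\overline V$, and add a large constant to it. Then
\[r\Lev(q/r)\geq\Lev q-|\partial q|^2/q+q\rho .\]
By \eqref{eq:strip} this is $\gtrsim|X|^2$ on $V$, and it is at least $-C|X|^2$ everywhere. After adding $C\eps q/r$ to $\varphi$, we may therefore assume that $\varphi$ is psh on $V\cap W_j$ and that \eqref{eq:phi} still holds.

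On $\{|F|<e^{-\sigma}\}\setminus V$ we have $r\geq\sigma/5$. Hence $\varphi-C\tau/\sigma$ is psh on $W_j\cap\{|F|<e^{-\sigma}\}$. The term $\tau/\sigma$ is positive, and it is bounded on $Y$. So (OT), with $s=e^{\sigma-1}F$, gives a form $\Omega$ on this set with residue $\eta$ and
\[\int|\Omega|^2(\log|s|)^{-2}e^{-\varphi}\lesssim\delta^{2\eps}.\]

Let $g$ be a cut-off function of $e^\sigma|F|$, equal to $1$ on $[0,\frac13]$ and to $0$ on $[\frac23,\infty)$. Put
\[\nu=-\log(|F|^2+e^{-2\sigma})\geq1,\qquad\tilde\tau=\tau+\nu+\log\nu,\qquad\lambda=C(r^2+\nu^2).\]
Off $V$ we have $\nu\leq8r+C$. Thus $\tilde\tau\Lev\varphi\geq-\theta/2$ everywhere, if $\eps$ is small. Also
\[-\Lev\tilde\tau\geq\theta-\Lev\nu+|\partial\nu|^2/\nu^2,\qquad|\partial\tilde\tau|^2\lesssim r^2\theta+|\partial\nu|^2 .\]
Therefore $B\geq\theta/4-\Lev\nu\gtrsim|\partial g|^2$. By (T) there is $v$ on $W_j$ with $\db v=\db g\wedge\Omega$ and $\int|v|^2e^{-\varphi}/(r^2+\nu^2)\lesssim\delta^{2\eps}$.

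Apply \eqref{eq:res} to $\Theta=g\Omega-v$, with $n=1$. Since $F\to f^4$, both $\int_\Sigma(\log|F|)^2$ and the area of $Y\cap\supp d\chi$ are bounded. The Cauchy--Schwarz inequality gives $1\lesssim\delta^\eps$, a contradiction.
\end{proof}

\begin{proof}[Proof of Claim \ref{cl:vert}]
Suppose that the claim fails. Then in one chart there are points $(\xi_k,w_k)\in L_{j_k}$ and $(\xi_k',w_k)\in A$, in the coordinates $z$, with $|\xi_k|\approx|\xi_k'|\to0$. We may assume that $(0,w_k)$ converges to a smooth point $(0,w)$ of $E$. Put $\sigma_k=r(\xi_k,w_k)$.

Take a small disc about $w$, and let $\mathcal T$ be the part of the chart where $z_2$ lies in this disc. Let $g(z_2)$ be a cut-off function on the disc, equal to $1$ near $w$. Choose $r_1$ so large that $g$ extends by zero to $\{r>r_1\}$. On $Y_k=\{z_2=w_k\}$ put
\[\eta_k=\frac{dz_1}{z_1-\xi_k}-\frac{dz_1}{z_1-\xi_k'} .\]
With $\varphi=\varphi_{j_k}$, we have $\int_{Y_k}|\eta_k|^2(1+|z_1/\xi_k|)e^{-\varphi/2}\lesssim1$.

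By \eqref{eq:strip} and \eqref{eq:phi}, $\varphi/2+C(|z_2|^2+1/b_1)$ is psh on $\mathcal T\cap W_{j_k}$. It remains so after subtracting $\log|z_1/\xi_k|$. Apply (OT) with each of these two weights, and with $s=(z_2-w_k)/6$. We obtain forms $\Omega'$ and $\Omega''$, both with residue $\eta_k$, such that
\begin{equation}\label{eq:two}
\int\bigl(|z_1/\xi_k|\,|\Omega'|^2+|\Omega''|^2\bigr)(\log|s|)^{-2}e^{-\varphi/2}\lesssim1 .
\end{equation}
Note that $|z_1/\xi_k|\gtrsim e^{c\sigma_k}$ where $r\leq2\sigma_k/3$.

The difference $H=\Omega'-\Omega''$ is holomorphic. On $\supp g\cap\{\sigma_k/4\leq r\leq\sigma_k/2\}$ it satisfies
\begin{equation}\label{eq:H}
\int|H|^2e^{-\varphi}\lesssim(\log\sigma_k)^2 .
\end{equation}
Indeed, $\delta_A$ and $\delta_{L_{j_k}}$ are $C\sigma_k$-Lipschitz in $z_2$ there. Let $\delta$ be their minimum. Fix $z_1$, and consider the disc $|z_2-w_k|<c\,\delta(z_1,w_k)/\sigma_k$, with $c$ small. Outside this disc $\delta\lesssim\sigma_k|s|$, so that
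\[e^{-\varphi}\lesssim(\log\sigma_k)^2(\log|s|)^{-2}e^{-\varphi/2}.\]
On the disc of twice the radius, $\varphi$ has bounded oscillation. So the integral over the smaller disc is at most a constant times the integral over the surrounding annulus. Now \eqref{eq:H} follows from \eqref{eq:two}.

Let $\chi_k$ be a fixed cut-off function of $r/\sigma_k$, equal to $1$ for $r\leq\sigma_k/4$ and to $0$ for $r\geq\sigma_k/2$. Put $\Omega_k=g\,(\Omega''+\chi_kH)$. Off $Y_k$, the form $\db\Omega_k$ equals
\[\gamma_k=\db g\wedge\bigl(\chi_k\Omega'+(1-\chi_k)\Omega''\bigr)+g\,\db\chi_k\wedge H,\]
which is smooth and $\db$-closed on $W_{j_k}$. By \eqref{eq:theta}, $|\partial g|^2\lesssim\theta$ and $|\partial\chi_k|^2\lesssim\theta/\sqrt{\sigma_k}$. Extend the functions $|\gamma_k|_\theta\,e^{-\varphi_{j_k}/2}$ by zero. By \eqref{eq:two} and \eqref{eq:H} they are bounded in $L^2(dV_\theta)$, and they tend to zero in $L^2$ on each set $\{r\leq\text{const}\}$. After passing to a subsequence they have disjoint supports, up to errors of norm $2^{-k}$.

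Fix $n$, and let $j=\max_{k\leq n}j_k$. Since $e^{-\varphi_j}\lesssim e^{-\varphi_{j_k}}$, the form $\sum_{k\leq n}\gamma_k$ has norm $O(\sqrt n)$ on $W_j$. Solve $\db v=\sum_{k\leq n}\gamma_k$ by (T), with $\tilde\tau=\tau$ and $\lambda=Cr^2$, so that $B\geq\theta/4$. Apply \eqref{eq:res} to $\Theta=\sum_{k\leq n}\Omega_k-v$. The integrals of $|\Omega_k|$ over $\Sigma$ and of $|\eta_k|$ over $Y_k\cap\supp d\chi$ tend to zero. We obtain $n\leq o(n)+C\sqrt n$, which is false for large $n$.
\end{proof}

\begin{proof}[Proof of Claim \ref{cl:close}]
Here we use only the open half-size charts. We allow any numbering of the coordinates of a node chart for which $b_1>b_2/2$, so that $r\approx b_1$. Let $t$ be large. Suppose that for every $a\in A$ with $r(a)>t$, and for every such chart and numbering, $L_j$ misses
\begin{equation}\label{eq:box}
\{a+\Delta:\ |\Delta_1|\leq10,\ |\Delta_2|\leq10\,b_2/b_1\}.
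\end{equation}
The displacements in \eqref{eq:box} have $r\|\Delta\|\lesssim1$. So it suffices to deduce that $R_j\lesssim t$.

Call $a$ \emph{free} if $L_j$ misses the disc $\{|z_1|\leq|z_1(a)|,\ z_2=z_2(a)\}$. In that case we can enlarge this disc and push it in the $z_2$ direction, keeping its boundary in \eqref{eq:box}. By the Kontinuit\"atssatz, $L_j$ misses
\[P(a)=\{|z_1|\leq e^5|z_1(a)|,\ |\zeta_2-\zeta_2(a)|\leq10\,b_2(a)/b_1(a)\}.\]

Being free does not depend on the chart. Indeed, the disc of another chart lies in $P(a)$, since $\zeta_2$ varies on it by $O(|z_1(a)|)=o(1/r)$. Nor does it depend on the numbering. If both numberings are allowed, then $P(a)$ contains $\{|z_1|\leq|z_1(a)|,\ |z_2|=|z_2(a)|\}$. Pushing the discs $\{z_1=\text{const}\}$ away from $\{z_1=0\}\subset E$ then shows that $L_j$ misses the whole bidisc $\{|z_i|\leq|z_i(a)|\}$.

If $a$ and $a'$ are close, the disc of each lies in the set $P$ of the other. So the free points form an open and closed subset of $A\cap\{r>t\}$. This subset is not empty, since it contains all points of $A$ with $r>R_j+C$. The strictly psh function $-r$ has no local maximum on $A$. Hence there is a free point $a$ with $r(a)\leq t+1$. The set $P(a)$ then contains a ball of radius $e^{-Ct}$ centred on some component $E_i$.

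Now recall the function $\psi_j=-\log d_j+O(1)$ of Section \ref{sub:away}. On the compact curve $E_i$ it satisfies $\Lev\psi_j\geq-C\omega$. By Green's formula, its mean over a disc of radius $\varrho$ is at least $\max_{E_i}\psi_j-C\log(1/\varrho)-C$. We have found a disc of radius $e^{-Ct}$ on which $\psi_j\lesssim t$. Thus $\psi_j\lesssim t$ on $E_i$. In particular $L_j$ misses a ball of radius $e^{-C't}$ about each node on $E_i$, and we can repeat the argument on the adjacent components. As $E$ is connected, $\dist(L_j,E)\geq e^{-C''t}$. This means that $R_j\lesssim t$.
\end{proof}

This completes the proof of Lemma \ref{lem:near}.

\section{Kato Surfaces}\label{sec:kato}

Let $S$ have minimal model a Kato surface $S_0$. Then $\pi_1(S)=\mathbb Z$, and $S$ contains finitely many curves. Let $C\subset S$ be the preimage of the union of the rational curves of $S_0$. Let $\widetilde S$ be the universal cover of $S$, and let $Y$ be the preimage of the complement of the rational curves in the universal cover of $S_0$.

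\begin{remark}\label{rem:kato}
We recall some known facts; see \cite{Ka,DO,OeT} for the general theory.
\begin{enumerate}
\item Each connected component of the preimage of $C$ in $\widetilde S$ is a union of compact curves, and is invariant under a nontrivial deck transformation.
\item If $S_0$ is an \emph{Enoki surface}, its rational curves form a cycle of self-intersection zero. The complement of the cycle is an affine line bundle of negative degree over an elliptic curve \cite{En}. It is thus the complement of a section of positive self-intersection in a ruled surface, and so it is $1$-convex. Any curve in $S$ which does not contain $C$ is exceptional.
\item Otherwise $S_0$ is an \emph{Inoue--Hirzebruch surface} or an \emph{intermediate surface}, and every curve in $S$ is exceptional. The universal cover carries a negative psh function $\mathcal G$, pluriharmonic on $Y$, which a generator of the deck group multiplies by a constant $k>1$ \cite{DO}.
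\item A closed positive $(1,1)$-current on $S$ is the sum of an effective real divisor and an exact positive current $R$ which puts no mass on curves. On $\widetilde S$ we have $R=\Lev u$, where $u$ is psh and changes by additive constants under deck transformations. In case (3), $u$ may be taken to be a function of $\mathcal G$ \cite{To,CT}.
\end{enumerate}
\end{remark}

\begin{lemma}\label{lem:Y}
If $S_0$ is not an Enoki surface, then $Y$ is Stein.
\end{lemma}

\begin{lemma}\label{lem:R}
If $R\neq0$ is as in Remark \ref{rem:kato}(4), then $S\setminus\supp R$ lies in a $1$-convex open set $S'\subsetneq S$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:kato}]
Suppose first that $D$ lies in a $1$-convex open set $S'\subsetneq S$. Let $p$ be a smooth psh exhaustion of $S'$ which is strictly psh off its exceptional curve. Given a compact $K\subset D$, choose $c$ such that $\{p<c\}$ contains $K$ and that curve. By the maximum principle, every $K$-concave set lies in $\{p\leq c\}$. Put $D'=D\cap\{p<c+1\}$. A compactly supported closed positive current in $S'$ annihilates $\Lev p$, so it is a divisor supported on the exceptional curve. Thus $D'$ satisfies the hypotheses of Theorem \ref{thm:main}, with $E$ the union of the irreducible compact curves in $S'\setminus D$. The proof of that theorem shows that $D'$ has bounded hulls. Hence so does $D$, and Proposition \ref{prop:hulls} applies.

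Suppose now that there is no such $S'$. By Lemma \ref{lem:R}, every closed positive current on $\partial D$ is a divisor. Let $E$ be the union of all curves in $S\setminus D$. In the Enoki case $E$ does not contain $C$, because $S\setminus C$ is $1$-convex. So $E$ is exceptional in all cases, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:union}]
A $1$-convex proper open subset of $S$ without compact curves is Stein. This gives the first statement. An increasing union $D$ of Stein open sets $D_n$ is locally Stein, by the Behnke--Stein theorem, and contains no compact curve. Suppose that $D$ has a hole $E$. Then some $D_n$ contains the boundary of a small strongly pseudoconvex neighbourhood $U$ of $E$. The set $U\setminus D_n$ is compact and pseudoconcave, so it equals $E$ by the maximum principle. Thus $E$ is a hole of $D_n$, which is impossible.
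\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Y}]
For an Inoue--Hirzebruch surface, $Y$ is the quotient of $\mathbb H\times\C$ by a lattice of real translations \cite{In}. This is a logarithmically convex Reinhardt domain in $(\C^*)^2$, so it is Stein.

An intermediate surface is associated with a contracting germ
\[f(z,w)=(z^k,\ \lambda z^sw+P(z)).\]
Here $\lambda\neq0$, $s\geq1$, and $P$ is a polynomial with $P(0)=0$. For each $k$th root of unity $\xi\neq1$, the difference $P(z)-P(\xi z)$ vanishes to order at most $s$ \cite{Fa}, \cite[\S4]{OeT}. Write $B^*=B\setminus\{z=0\}$. There are arbitrarily small bidiscs $B$ with $f(B)\subset B$. For any of them, Kato's construction exhibits $Y$ as an increasing union of copies of $B^*$, each embedded in the next by $f$. It suffices to show that $f(B^*)$ is Runge in $\C^*\times\C$.

The function
\[H(z,w)=z^{-\mu}\prod_{\zeta^k=z}(w-P(\zeta))^k\]
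is holomorphic on $\C^*\times\C$. For a suitable integer $\mu$, the germ $H\circ f$ is $w^k$ times a unit. So for small $t$ the conditions $|z|<t$, $|H\circ f|<t$ define a relatively compact neighbourhood $B_t$ of $0$ in the domain of the germ. The set $f(B_t^*)$ is open and closed in $\{0<|z|<t^k,\ |H|<t\}$. It is therefore Runge in $\C^*\times\C$. If $B\subset B_t$, then $B^*$ is Runge in $B_t^*$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:R}]
The potential $u$ has a nonzero period, since otherwise it would descend to $S$ and be constant. It is constant on each connected union of compact curves. By Remark \ref{rem:kato}(1) it must equal $-\infty$ over $C$ (compare \cite{To}). Hence $C\subset\supp R$, which settles the Enoki case.

In the other cases $u$ is, away from the curves, a convex function of $\mathcal G$ which is not affine. So the lift of $\supp R$ contains a level set $\{\mathcal G=-c\}$, together with its translates. The band $Y\cap\{-kc<\mathcal G<-c\}$ is Stein by Lemma \ref{lem:Y}, and it projects injectively to $S_0$. Let $S'$ be the preimage in $S$ of this projection. It is obtained from the band by finitely many blow-ups, so it is $1$-convex, and it contains $S\setminus\supp R$.
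\end{proof}

\section{Counterexamples}\label{sec:ex}

\subsection{Holes}
Let $S$ be a Kato surface which is not an Enoki surface, and let $D$ be the complement of its curves. Then $D$ is locally Stein and satisfies hypothesis (1) of Theorem \ref{thm:main}. Its holomorphic functions are constant. So holes must be excluded in both theorems.

\subsection{Other non-K\"ahler surfaces}
In each of the following cases we give a locally Stein domain without holes which is a union of compact pseudoconcave sets. By the maximum principle, such a domain is not $1$-convex. In particular, hypothesis (1) of Theorem \ref{thm:main} cannot be dropped.
\begin{enumerate}
\item On an elliptic surface, take the preimage of a small disc in the base.
\item On an Inoue surface, a quotient of $\mathbb H\times\C$, take the image of a thin band $\{c<\operatorname{Im}z_1<c'\}$. The level sets of $\operatorname{Im}z_1$ project to compact Levi-flat hypersurfaces.
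\item On a nonelliptic Hopf surface defined by a diagonal contraction $(\alpha_1z_1,\alpha_2z_2)$, take the image of a thin band $\{c<|z_1|/|z_2|^q<c'\}$, where $q=\log|\alpha_1|/\log|\alpha_2|$.
\end{enumerate}
These domains can be chosen to avoid any finite set, so they also exist on all blow-ups.

There remain the nonelliptic Hopf surfaces with a nondiagonal contraction. On such a surface every closed positive $(1,1)$-current is a multiple of its elliptic curve \cite{HL,CT}, and the complement of this curve is Stein \cite{IMS}. Our argument for Enoki surfaces therefore applies to these surfaces and to their blow-ups.

Granting the global spherical shell theorem of \cite{Op}, which we have not used so far, these cases and the Kato surfaces exhaust the minimal compact non-K\"ahler surfaces. The conclusion of Theorem \ref{thm:kato} then holds on a compact non-K\"ahler surface exactly when its minimal model is a Kato surface or a nondiagonal Hopf surface.

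\end{document}
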